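\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\cc}{\operatorname{CC}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Functions without Vanishing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

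\begin{abstract}
Suppose that a complex analytic function $f$ on a reduced, pure-dimensional space $X$ has no rational vanishing cycles. We prove that $f$ is analytically a product projection, provided that its zero set has Gorenstein toroidal or quotient singularities, isolated or not. The same holds for maps whose iterated vanishing cycles are zero. For spaces with these singularities, we also give equations for the microsupport of the constant sheaf, and compute its Morse modules algebraically in every degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Massey's formula in \cite{vanvan} expresses the stalks of the iterated vanishing cycles of a complex of sheaves in terms of relative polar curves and the Morse modules of the complex. A stratum contributes to the formula only if it is {\it visible}, that is, only if one of its Morse modules is non-zero. Even for the constant sheaf, this leaves two questions. Which strata are visible? And what does it say about a function if its vanishing cycles are zero?

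On a manifold, A'Campo's theorem \cite{acampo} answers the second question: a function without vanishing cycles is a submersion. On a singular space, the topological and the analytic notions of a critical point differ; they are compared in \cite{critpts}. A $\mu$-constant family with moduli has no vanishing cycles, and a rational homology disk smoothing \cite{wahl} has no rational ones, yet neither is a product. We will show that the analytic conclusion does hold for a class of singularities which need be neither isolated nor complete intersections.

\bigskip

Let $\U$ be an open neighborhood of the origin in $\C^N$, and let $X\subseteq\U$ be a reduced analytic subspace of pure dimension $d$ which contains $\0$. Let $f$ be the restriction to $X$ of an analytic function $\tilde f:(\U,\0)\to(\C,0)$. Zero sets, such as $V(f)$, always have their reduced structure. The stalk cohomology of $\phi_f\Q_X$ is the reduced rational cohomology of the Milnor fibers of $f$. The functors $\psi_f[-1]$ and $\phi_f[-1]$ are exact on perverse sheaves, and commute with the perverse cohomology functors $\pH^k$. We write $\ms$ for the microsupport, which is the union of the closures of the conormal spaces of the visible strata \cite{micromorse}. We normalize the characteristic cycle $\cc$ to be effective on perverse sheaves.

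We will need the index formula of Ginsburg, L\^e, and Sabbah, in the following form.

\begin{thm}[{\cite{ginsburg}; see also \cite[Section 1]{vanvan}}]\label{thm:index}
Let $P$ be a perverse sheaf on $\U$, and suppose that $\ms(P)\cap\im d\tilde f$ contains no point near $(\0,d_\0\tilde f)$ other than, possibly, that point. Then, near $\0$, the sheaf $\phi_{\tilde f}[-1]P$ is zero away from $\0$, and
$$\dim H^0(\phi_{\tilde f}[-1]P)_\0=\big(\cc(P)\cdot\im d\tilde f\big)_{(\0,d_\0\tilde f)}.$$
\end{thm}

For an algebraic variety $Y$, let $\DB^p_Y$ be the $p$-th Du Bois complex. If $Y$ is normal, let $\Omega_Y^{[p]}$ be the sheaf of reflexive $p$-forms. A space is {\it toroidal} if it is locally analytically isomorphic to normal toric varieties. If $Y$ is toroidal, or has finite quotient singularities, then its singularities are rational, and
\begin{equation}\label{eq:db}
\DB^p_Y\cong\Omega^{[p]}_Y\quad\text{for all }p;
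\end{equation}
see \cite[Section 5]{dubois} and \cite[V.4]{gnpp}.

Our main result is Theorem~\ref{thm:main}, which, together with Lemma~\ref{lem:G}, gives:

\medskip

\noindent{\bf Theorem.} {\it Let $F=(f_1,\dots,f_k):(X,\0)\to(\C^k,0)$ be analytic. Suppose that $Y=V(f_1,\dots,f_k)$ has a Gorenstein toroidal or Gorenstein quotient singularity at $\0$. More generally, it suffices that $(Y,\0)$ be isomorphic to a rational Gorenstein algebraic germ with $\cH^1(\DB_Y^{\dim Y-1})=0$.

Then, the iterated vanishing cycles $\phi_{f_j}\psi_{f_{j-1}}\cdots\psi_{f_1}\Q_X$, for $1\leq j\leq k$, are all zero near $\0$ if and only if there is an analytic isomorphism $(X,\0)\cong(Y,\0)\times(\C^k,0)$ under which $F$ is the projection.}

\medskip

Nothing is assumed about the singularities of $X$, and the scheme-theoretic fiber of $F$ is not assumed to be reduced. In particular, a one-parameter deformation of one of these singularities is analytically trivial as soon as it is topologically trivial.

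Our second result, Theorem~\ref{thm:visible}, answers the first question for toroidal and quotient singularities. Let $\Theta_X$ be the sheaf of analytic vector fields on $X$.

\medskip

\noindent{\bf Theorem.} {\it Let $X$ be a normal algebraic variety which satisfies \eqref{eq:db}. If $(\0,d_\0\tilde f)$ is an isolated point of $\ms(\Q_X)\cap\im d\tilde f$, then, for all $k$,
$$\dim_\Q H^k(\phi_f[-1]\Q_X)_\0=\dim_\C H^k\big(\Omega^{[\bullet]}_{X,\0},\,df\wedge\big).$$
If $X$ is Gorenstein, then
$\ms(\Q_X)=\{(x,\eta)\ |\ x\in X,\ \eta(\theta(x))=0\text{ for all }\theta\in\Theta_{X,x}\}$.}

\medskip

The last set is the part over $X$ of the logarithmic characteristic variety of K. Saito \cite{ksaito} and Bruce and Roberts \cite{bruceroberts}. It follows that every stratum of the stratification by analytic triviality is visible.

Both proofs use M. Saito's Hodge modules, and several of the ideas have precedents. Varchenko \cite{varchenko} used the Hodge filtration to restrict $\mu$-constant deformations of isolated hypersurface singularities. For isolated singularities, the relation between first-order deformations and the cohomology of $(\dim Y-1)$-forms on a resolution is studied by Friedman and Laza \cite{friedmanlaza}, following Namikawa and Steenbrink. Dirks \cite{dirks} uses non-characteristic restriction to prove base change for relative Du Bois complexes. Testing the graded module of a Hodge module against a $1$-form is a method of Popa and Schnell \cite{popaschnell}. For quotient singularities, the dimension formula can also be derived from Wall's equivariant Milnor formula \cite{wall}.

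These results fall short of a description of all functions without vanishing cycles. In particular, we could not decide whether an isolated Gorenstein singularity can have a smoothing with rationally acyclic Milnor fiber. Our theorem excludes this only under the stated hypotheses.

\section{The First Two Steps of the Hodge Filtration}\label{sec:hodge}

Let $Y\subseteq\U$ be reduced, of pure dimension $n$. The intersection cohomology sheaf $\IC_Y$ underlies a pure Hodge module \cite{mhp,mhm}. Let $M_Y$ be its left $\cD_\U$-module. We renumber the Hodge filtration so that its first non-zero step is $F_0M_Y$. Each $F_pM_Y$ is $\cO_\U$-coherent, and the support of $F_0M_Y$ is $Y$.

In the graded de Rham complex, we keep the usual indexing, for which $\Gr^F_{-p}\DR(M_Y)\cong\Omega_Y^p[n-p]$ when $Y$ is smooth. After trivializing the canonical bundle of $\U$, one has
\begin{equation}\label{eq:steps}
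F_0M_Y\cong\pi_*\omega_{\widetilde Y},\qquad
\frac{F_1M_Y}{F_1\cD_\U\cdot F_0M_Y}\cong\cH^0\Gr^F_{1-n}\DR(M_Y),
\end{equation}
where $\pi:\widetilde Y\to Y$ is a projective resolution. The first isomorphism is in \cite{kollarconj}, and the second is immediate from the definition of the graded de Rham complex. The right-hand sides do not depend on the embedding of $Y$.

\begin{defn}\label{def:G}
The germ $(Y,\0)$ satisfies {\it condition (G)} if, at $\0$, the $\cO_\U$-module $F_0M_Y$ is generated by one element, and $F_1M_Y=F_1\cD_\U\cdot F_0M_Y$.
\end{defn}

By \eqref{eq:steps}, this depends only on the analytic type of the germ. It forces the germ to be irreducible, since $M_Y$ is the direct sum of the modules of the components. It passes from $Y$ to $Y\times\C$, since $F_pM_{Y\times\C}=F_pM_Y\boxtimes\cO_\C$.

\begin{lem}\label{lem:G}
A rational Gorenstein germ $(Y,\0)$ of dimension $n$ satisfies (G) in each of the following cases:
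\begin{enumerate}
\item[(a)] $Y$ is algebraic and $\cH^1(\DB_Y^{n-1})_\0=0$;
\item[(b)] $(R^1\pi_*\Omega^{n-1}_{\widetilde Y})_\0=0$ for some projective resolution $\pi$.
\end{enumerate}
In particular, Gorenstein toroidal germs and Gorenstein quotient germs satisfy (G).
\end{lem}

\begin{proof}
The sheaf $\pi_*\omega_{\widetilde Y}=\omega_Y$ is invertible. By \eqref{eq:steps}, it remains to show that $\cH^0\Gr^F_{1-n}\DR(M_Y)$ is zero at $\0$.

(a) The complex $\Q_Y[n]$ lies in perverse degrees $\leq0$, and $\pH^0(\Q_Y[n])\to\IC_Y$ is surjective. Hence, in the triangle of complexes of mixed Hodge modules
$$K\longrightarrow\Q^H_Y[n]\longrightarrow\IC_Y^H\longrightarrow K[1],$$
the object $K$ lies in degrees $\leq0$. The graded de Rham complex of a mixed Hodge module lies in degrees $\leq0$, so that $\cH^1\Gr^F_{1-n}\DR(K)=0$. By Saito's comparison theorem \cite{mhc},
\begin{equation}\label{eq:compare}
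\Gr^F_{-p}\DR(\Q_Y^H)\cong\DB_Y^p[-p].
\end{equation}
Thus, $\cH^0\Gr^F_{1-n}\DR(M_Y)$ is a quotient of $\cH^1(\DB_Y^{n-1})$.

(b) By the decomposition theorem \cite{mhp}, $\IC^H_Y$ is a direct summand of the direct image of $\Q^H_{\widetilde Y}[n]$, and $\Gr^F\DR$ commutes with this direct image. Thus, $\cH^0\Gr^F_{1-n}\DR(M_Y)$ is a summand of $R^1\pi_*\Omega^{n-1}_{\widetilde Y}$.

The last statement follows from (a) and \eqref{eq:db}.
\end{proof}

Now embed $X$ in $\U\times\C$ by the graph of $f$, so that $f$ becomes the restriction of the last coordinate $t$. The next lemma is the only step in the proof of the main theorem which uses the topological hypothesis.

\begin{lem}\label{lem:restrict}
Suppose that $\phi_f\Q_X=0$ near $\0$, and that $Y=V(f)$ is irreducible at $\0$. Then, near $\0$, there is an isomorphism of $\cD_\U$-modules $M_X/tM_X\cong M_Y$ which induces
$$F_pM_X/tF_pM_X\cong F_pM_Y\quad\text{for all }p.$$
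\end{lem}

\begin{proof}
We shrink $\U$ freely. The function $f$ does not vanish identically on a component of $X$, for the Milnor fiber at a general point of that component would be empty. Hence, $Y$ has dimension $n=d-1$.

The sheaf $\IC_X$ is a quotient of $\pH^0(\Q_X[d])$. Therefore, $\phi_f\IC_X=0$. Moreover, since $\psi_f\Q_X\cong\Q_Y$, the perverse sheaf $P:=\psi_f[-1]\IC_X$ is a quotient of $\pH^0(\Q_Y[n])$.

Let $V^\bullet M_X$ be the Kashiwara--Malgrange filtration along $t=0$, indexed so that $\partial_tt-\alpha$ is nilpotent on $\Gr_V^\alpha M_X$. As $\phi_f\IC_X=0$, we have $\Gr_V^\alpha M_X=0$ unless $\alpha$ is a positive integer. Thus, along $t=0$,
$$M_X=V^1M_X\quad\text{and}\quad V^{>1}M_X=V^2M_X=tM_X.$$
We use two of the defining properties of a pure Hodge module \cite[3.2.1, 5.1.6]{mhp}. The first is that $tF_pV^\alpha=F_pV^{\alpha+1}$ for $\alpha>0$, which gives
\begin{equation}\label{eq:strict}
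F_pM_X\cap tM_X=tF_pM_X.
\end{equation}
The second is that the graded pieces of the nearby cycles for the monodromy filtration, with the induced filtration $F$, are pure Hodge modules. Here the monodromy is trivial, since $\phi_f\IC_X=0$. So $M_X/tM_X$ itself, with the induced filtration, underlies a pure Hodge module with perverse sheaf $P$. In particular, it is a direct sum of Hodge modules with strict support.

Let $P'$ be a summand whose support has dimension less than $n$. The cohomology sheaves of $P'$ vanish in degrees $\leq-n$, and so
$$\operatorname{Hom}\big(\pH^0(\Q_Y[n]),P'\big)=\operatorname{Hom}(\Q_Y[n],P')=\mathbb H^{-n}(Y;P')=0.$$
As $P'$ is a quotient of $\pH^0(\Q_Y[n])$, it is zero. On the other hand, $P\neq0$, by \eqref{eq:strict} and Nakayama's Lemma applied to $F_0M_X$. Hence, $P$ has strict support $Y$.

On a dense Zariski-open subset of $Y$, the sheaf $P$ is a non-zero quotient of $\Q_Y[n]$, so the corresponding variation of Hodge structure is constant of rank one. A Hodge module with strict support is determined by its restriction to such a subset \cite[3.21]{mhm}. Therefore, $M_X/tM_X\cong M_Y$, compatibly with the filtrations up to a shift. Both filtrations begin at $F_0$, so there is no shift. Now \eqref{eq:strict} finishes the proof.
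\end{proof}

\section{The Product Theorem}\label{sec:main}

The idea of the proof is that $\partial_t$ raises the Hodge filtration by only one step, while condition (G) says that the first step is already generated by the derivatives along the fiber. The resulting relation is a vector field on $X$.

\begin{thm}\label{thm:main}
Let $F=(f_1,\dots,f_k):(X,\0)\to(\C^k,0)$ be analytic, and suppose that $Y=V(f_1,\dots,f_k)$ satisfies (G) at $\0$. The following are equivalent:
\begin{enumerate}
\item[(i)] for $1\leq j\leq k$, the complex $\phi_{f_j}\psi_{f_{j-1}}\cdots\psi_{f_1}\Q_X$ is zero near $\0$;
\item[(ii)] there is an analytic isomorphism $(X,\0)\cong(Y,\0)\times(\C^k,0)$ under which $F$ is the projection.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (ii) implies (i). Assume (i).

\smallskip

\noindent{\it One function.} Use the graph embedding, with coordinates $(z_1,\dots,z_N,t)$, and work with stalks at the origin. By Lemma~\ref{lem:restrict}, we may choose $v\in F_0M_X$ whose image $\bar v$ generates $F_0M_Y$. By Nakayama's Lemma, $v$ generates $F_0M_X$. Hence, its annihilator $I\subseteq\cO_{\U\times\C,\0}$ has zero set $X$.

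By (G), the elements $\bar v,\partial_{z_1}\bar v,\dots,\partial_{z_N}\bar v$ generate $F_1M_Y=F_1M_X/tF_1M_X$ as an $\cO$-module. Again by Nakayama's Lemma, $v,\partial_{z_1}v,\dots,\partial_{z_N}v$ generate $F_1M_X$. Since $\partial_tv\in F_1M_X$, there are analytic germs $a_i$ and $b$ such that
$$\theta v=bv,\qquad\text{where}\qquad\theta:=\partial_t-\sum_ia_i\partial_{z_i}.$$
If $h\in I$, then
$$0=\theta(hv)=\theta(h)v+hbv=\theta(h)v.$$
Thus, $\theta(I)\subseteq I$, and the local flow of $\theta$ preserves $X$. As $\theta(t)=1$, flowing from $\U\times\{0\}$ for time $t$ defines an automorphism of the germ of $\U\times\C$ which preserves $t$ and carries $Y\times\C$ onto $X$. Both spaces are reduced, so this proves (ii) for $k=1$.

\smallskip

\noindent{\it Several functions.} We use induction on $k$. Let $X_1=V(f_1)$. Since $\phi_{f_1}\Q_X=0$ near $\0$, the germ $X_1$ has pure dimension $d-1$, and $\psi_{f_1}\Q_X\cong\Q_{X_1}$. Hence, (i) holds for $(f_2,\dots,f_k)$ on $X_1$, and so $X_1\cong Y\times\C^{k-1}$, with these functions as the coordinates on the second factor. In particular, $X_1$ satisfies (G). The case of one function now gives $X\cong X_1\times\C$.

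We have thus identified $X$ with $Y\times\C^k$ in such a way that $f_1=t_1$, and $f_j\equiv t_j$ modulo $t_1$ for $j\geq2$. The matrix $(\partial f_i/\partial t_j)$ is invertible at the origin. By the inverse function theorem with parameters, $(y,t)\mapsto(y,F(y,t))$ is an automorphism of the germ $Y\times\C^k$. Composing with it gives (ii).
\end{proof}

\begin{rem}
The Gorenstein hypothesis cannot be omitted. Let $X'=\C^3/\{\pm1\}$ and $f'=x^2+y^2+z^2$. Then, $V(f')$ is the cone over the rational normal quartic, which is both toric and a quotient. The Milnor fiber at the origin has the homotopy type of $\mathbb{RP}^2$, and $f'$ is a submersion elsewhere. So $\phi_{f'}\Q_{X'}=0$, although $X'$ has an isolated singularity.

Nor is it enough for $Y$ to be rational and Gorenstein. The family $x^3+y^3+z^3+w^3+txyz=0$ of cones over smooth cubic surfaces is topologically trivial near $t=0$, but it is not analytically trivial.
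\end{rem}

\section{The Visible Strata of the Constant Sheaf}\label{sec:visible}

In this section, $X$ is a normal closed algebraic subvariety of a Zariski-open subset $\U$ of $\C^N$, and we assume that $X$ satisfies \eqref{eq:db}. Functions and stalks are still analytic. The statements are local, and so they apply to all analytic spaces with toroidal or quotient singularities.

\begin{thm}\label{thm:visible}
\begin{enumerate}
\item[(a)] The point $(\0,d_\0\tilde f)$ is in $\ms(\Q_X)$ if and only if the complex $\big(\Omega^{[\bullet]}_{X,\0},df\wedge\big)$ is not exact.
\item[(b)] If $(\0,d_\0\tilde f)$ is an isolated point of $\ms(\Q_X)\cap\im d\tilde f$, then, for all $k$,
$$\dim_\Q H^k(\phi_f[-1]\Q_X)_\0=\dim_\C H^k\big(\Omega^{[\bullet]}_{X,\0},df\wedge\big).$$
\item[(c)] If $X$ is Gorenstein, then $H^d\big(\Omega^{[\bullet]}_{X,\0},df\wedge\big)\cong\cO_{X,\0}/\Theta_{X,\0}(f)$, and
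$$\ms(\Q_X)=\{(x,\eta)\ |\ x\in X,\ \eta(\theta(x))=0\text{ for all }\theta\in\Theta_{X,x}\}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Represent $\Q_X^H$ by a bounded complex of mixed Hodge modules on $\U$. Let $G^\bullet$ be the associated graded of the underlying complex of filtered right $\cD$-modules, analytified along $\U$. It is a complex of graded $\cO_\U[\xi_1,\dots,\xi_N]$-modules.

Morphisms of mixed Hodge modules are strict. Hence, $\cH^k(G^\bullet)$ is the graded module of a mixed Hodge module whose perverse sheaf is $\pH^k(\Q_X)$. When it is non-zero, it is Cohen--Macaulay of dimension $N$, by \cite[5.1.13]{mhp} and the weight filtration. Its cycle is $\cc(\pH^k\Q_X)$, and the union of the supports of these modules is $\ms(\Q_X)$.

Let $K^\bullet$ be the total Koszul complex of $G^\bullet$ with respect to the elements $\xi_i-\partial\tilde f/\partial z_i$, with the $j$-th exterior power placed in degree $-j$. These elements are the equations of $\im d\tilde f$. We compute the cohomology of $K^\bullet$ in two ways.

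\smallskip

The Koszul complex of $G^\bullet$ with respect to the $\xi_i$ is $\bigoplus_a\Gr^F_a\DR(\Q_X^H)$. The differential of $K^\bullet$ differs from the differential of this complex by contraction with $d\tilde f$, which lowers $a$ by one. Thus, the partial sums over $a\leq a_0$ form a filtration of $K^\bullet$ which is exhaustive and bounded below.

By \eqref{eq:db} and \eqref{eq:compare}, the only terms on the first page of the resulting spectral sequence are the sheaves $\Omega_X^{[p]}$, with $a=-p$ and total degree $p$. The first differential is $\pm df\wedge$ on the smooth part of $X$, and hence everywhere, because its target is torsion-free. The later differentials vanish for degree reasons. Therefore,
\begin{equation}\label{eq:koszul}
H^k(K^\bullet_\0)\cong H^k\big(\Omega^{[\bullet]}_{X,\0},df\wedge\big).
\end{equation}

\smallskip

On the other hand, the cohomology of $K^\bullet_\0$ is a module over the local ring $\cO_{\U,\0}[\xi]/(\xi-\partial\tilde f/\partial z)$. We may therefore compute it after localizing $G^\bullet$ at $(\0,d_\0\tilde f)$. Let $G_k$ denote the localization of $\cH^k(G^\bullet)$ at this point.

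If every $G_k$ is zero, then $K^\bullet_\0$ is exact. Otherwise, let $k$ be the largest index for which $G_k\neq0$. Then,
\begin{equation}\label{eq:top}
H^k(K^\bullet_\0)\cong G_k/(\xi-\partial\tilde f/\partial z)G_k,
\end{equation}
which is non-zero by Nakayama's Lemma. With \eqref{eq:koszul}, this proves (a).

Under the hypothesis of (b), the $N$ elements $\xi_i-\partial\tilde f/\partial z_i$ form a system of parameters, and hence a regular sequence, on every non-zero $G_k$. So \eqref{eq:top} holds for all $k$, and the length of its right-hand side is the intersection number of $\cc(\pH^k\Q_X)$ and $\im d\tilde f$. By Theorem~\ref{thm:index}, this is the dimension of $H^0(\phi_f[-1]\pH^k\Q_X)_\0$. Near $\0$, all of the perverse sheaves $\phi_f[-1]\pH^k\Q_X$ are supported at the origin, so this space is $H^k(\phi_f[-1]\Q_X)_\0$. This proves (b).

\smallskip

Finally, suppose that $X$ is Gorenstein, and let $\omega$ generate $\Omega^{[d]}_{X,\0}$. The map $\theta\mapsto\iota_\theta\omega$ from $\Theta_X$ to $\Omega_X^{[d-1]}$ is an isomorphism on the smooth part of $X$. As both sheaves are reflexive, it is an isomorphism at $\0$. Since $df\wedge\iota_\theta\omega=\theta(f)\omega$, we obtain the formula for $H^d$.

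Thus, if the complex in (a) is exact, then $\theta(f)=1$ for some $\theta$. Conversely, if $\theta(f)=1$, then $\iota_\theta$ is a contracting homotopy for the complex. Such a $\theta$ exists if and only if $d_\0\tilde f$ is non-zero on the value at $\0$ of some vector field on $X$. Applying (a) to affine linear functions at all points of $X$ now gives the formula for $\ms(\Q_X)$.
\end{proof}

\begin{cor}\label{cor:strata}
If $X$ is also Gorenstein, then it has a Whitney stratification such that $X$ is locally analytically trivial along each stratum, and every stratum is $\Q_X$-visible.
\end{cor}

\begin{proof}
Let $Z_r$ be the closed analytic set of points of $X$ at which the values of the vector fields on $X$ span a space of dimension at most $r$. By Theorem~\ref{thm:visible}(c), the part of $\ms(\Q_X)$ over $Z_r$ has dimension at least $\dim Z_r+N-r$. As the microsupport has dimension $N$, we obtain $\dim Z_r\leq r$.

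At a point of $Z_r-Z_{r-1}$, integrating $r$ independent vector fields gives a local decomposition $X\cong X'\times\C^r$, under which every $Z_j$ is a product. Since $\dim Z_r\leq r$, the set $Z_r$ is locally $\{\text{point}\}\times\C^r$. Hence, the connected components $S$ of the sets $Z_r-Z_{r-1}$ are manifolds, and the partition into these manifolds is locally an analytic product along each of them. It is therefore a Whitney stratification. Theorem~\ref{thm:visible}(c) now says that $\ms(\Q_X)=\bigcup_ST^*_S\U$, and so every $S$ is visible.
\end{proof}

\begin{rem}
If $X$ has quotient singularities, then $\Q_X[d]$ is perverse, so that every visible stratum occurs in its characteristic cycle. If the local Euler obstruction of $X$ is identically $1$, then only the open strata occur. Hence, {\it a space with Gorenstein quotient singularities whose Euler obstruction is identically $1$ is smooth}. Matsui and Takeuchi conjectured this conclusion for normal toric varieties \cite{matsuitakeuchi}; in that generality, it is false \cite{nodland}.
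\end{rem}

\begin{rem}
Apply Theorem~\ref{thm:visible}(b) at a point of a stratum $S$, to a function with a complex non-degenerate stratified critical point there. This computes the rank of the Morse module $m_S^k(\Q_X)$ in each degree $k$. Consequently, when the generic function $\sigma f+\lambda g$ has an isolated stratified critical point, every term in the formula of \cite{vanvan} for $H^k(\phi_g[-1]\phi_f[-1]\Q_X)_\0$ is given by commutative algebra on $X$.
\end{rem}

\begin{rem}
One might hope that integer coefficients could replace the Gorenstein hypothesis in Theorem~\ref{thm:visible}(c). They cannot. Let $(X',f')$ be as in Section~\ref{sec:main}. Let $X''$ be the quotient of $\C^3$ by the cube roots of unity, acting with weights $(1,2,1)$, and let $f''=xy+z^3$. The Milnor fiber of $f''$ is a free quotient of the Milnor fiber of type $A_2$, so its reduced integral cohomology is $\Z/3$, in degree $2$. That of $f'$ is $\Z/2$, in degree $2$.

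Put $X=X'\times X''$ and $f=f'+f''$. By the Sebastiani--Thom isomorphism \cite{sebthom}, the stalk of $\phi_f\Z_X$ at the origin is a shift of $\Z/2\otimes^L\Z/3=0$. Near every other point, one of the two factors is smooth and the corresponding summand of $f$ is a submersion. Thus, $\phi_f\Z_X=0$, and the origin is not $\Z_X$-visible. Nevertheless, $X$ is a toric quotient singularity on which every vector field vanishes at the origin, since the two components of its singular locus meet only there.
\end{rem}

\end{document}
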